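\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Monotone Path Polytopes and the Braid Arrangement]{Monotone Path Polytopes and Deformations of the Braid Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis obtained the complexes polar to certain deformations of the braid arrangement from monotone path polytopes of lifted piles of cubes, and asked whether the Shi arrangements admit such a construction. We determine all deformations that arise from a polytope and a generic linear function. They are the unions of translates of the braid arrangement whose centers can be connected by changing one coordinate at a time. The extended Shi arrangements are among them and the Linial arrangement is not. We also determine the deformations that arise from convex lifts of a cube. For all of these, including the extended Shi arrangements, the monotone path polytope can be made a truncated zonotope.
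\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a polytope and $\pi$ a linear function with $\pi(P)=[t',t'']$, where $t'<t''$. The \textit{monotone path polytope} of Billera and Sturmfels \cite{BS} is the Minkowski average
\begin{equation}
\Pi(P)=\frac{1}{t''-t'}\int_{t'}^{t''}P_t\,{\rm d}t
\label{avg}
\end{equation}
of the slices $P_t=P\cap\pi^{-1}(t)$. When $\pi$ is \textit{generic}, meaning that it is constant on no edge of $P$, the vertices of $\Pi(P)$ correspond to the coherent monotone edge paths of $P$. See \cite[Ch.\ 9]{Zi} for background.

The basic example is the $d$-cube with $\pi$ the sum of the coordinates. It yields the permutahedron, whose normal fan is cut out by the \textit{braid arrangement} $x_i=x_j$. A \textit{deformation} of the braid arrangement is a finite set of hyperplanes of the form $x_i-x_j=s$ in $\R^d$. Athanasiadis \cite[Thm.\ 2.1]{At} lifted the lattice points of the box with sides $\lambda_1,\ldots,\lambda_d$ to a paraboloid. He proved that the resulting monotone path polytope is a truncated zonotope, whose lower faces are polar to the deformation
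\begin{equation}
x_i-x_j=-\lambda_i+1,\ldots,\lambda_j-1 \ \ {\rm for} \ \ i<j.
\label{pile}
\end{equation}
This family contains the extended Catalan arrangements. In \cite[\S 5, Remark 4]{At} he asked for a fiber polytope construction of the complexes polar to the \textit{extended Shi arrangements}
\begin{equation}
x_i-x_j=-a+1,\ldots,a \ \ {\rm for} \ \ i<j.
\label{shi}
\end{equation}

A lifted pile of cubes has the same lower faces as a zonotope. Monotone path polytopes of zonotopes, computed in \cite{BS}, were later developed as sweep polytopes by Edelman \cite{Ed} and by Padrol and Philippe \cite{PP}. That theory allows the paraboloid to be replaced by any sum of convex functions of one variable. In another direction, Black and Sanyal \cite{BlS} replaced the cube by a polymatroid and obtained generalized permutahedra. To our knowledge the question about (\ref{shi}) has remained open.

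We answer it, and decide the same question for every deformation. Some hypothesis is needed, since any polytope is the monotone path polytope of a prism over itself. The construction of \cite{At} has two features that exclude this triviality: $\pi$ is generic, and $P$ projects to a box. Our main theorem assumes only the first. Two further theorems treat lifts of a cube with no genericity assumption, and the two features together. For $d\ge4$, the extended Shi arrangements can be realized with either feature but not with both.

Section 2 contains the definitions and the statements. The main theorem is proved in Section 3 and the results on boxes in Section 4. Section 5 collects examples and the questions that remain.

\section{Basic definitions and results}

Let $d\ge 2$, $[d]=\{1,\ldots,d\}$ and $\one=e_1+\cdots+e_d\in\R^d$. The vectors $e_i-e_j$ with $i\neq j$ are the \textit{roots}, and $V_I$ is the span of those with $i,j\in I$. The \textit{level} of $v\in\R^d$, or of $(v,h)\in\R^{d+1}$, is $\pi(v)=v_1+\cdots+v_d$. A set is \textit{horizontal} if $\pi$ is constant on it.

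A \textit{lift} of a $d$-polytope $K\subseteq\R^d$ is any polytope $P\subseteq\R^{d+1}$ that projects onto $K$ when the last coordinate is deleted. The lower part of $P$ is the graph of a convex piecewise linear function $f$ on $K$. The lower faces project to the \textit{cells} of a subdivision of $K$. For $x\in\R^d$ let
\[ g_t(x)=\min\{f(v)+x\cdot v : v\in K_t\}, \]
and let $Q_t(x)\subseteq K_t$ be the set on which this minimum is attained. By (\ref{avg}), the minimum $G(x)$ of $h+x\cdot v$ over $\Pi(P)$ is the average of the $g_t(x)$. It is attained on a lower face of $\Pi(P)$.

Grouping the points $x$ according to this face gives a polyhedral subdivision of $\R^d$. We say that $P$ \textit{realizes} an arrangement $\A$ if this is the subdivision into the faces of $\A$. The lower faces of $\Pi(P)$ then form a complex combinatorially equivalent to the polar complex of $\A$, and the lower vertices correspond to the regions.

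Let $\W(P)$ be the set of $x$ whose face is not a vertex. Then $P$ realizes $\A$ exactly when $\W(P)$ is the union of the hyperplanes of $\A$. Moreover,
\begin{equation}
\W(P)=\{x : Q_t(x) \textrm{ is not a point for some } t\}.
\label{wall}
\end{equation}
Indeed, if all $Q_t(x)$ are points then so is the face of $\Pi(P)$. Conversely, if $G$ is affine near $x$ then so is every $g_t$, because the $g_t$ are concave and depend continuously on $t$.

For $c\in\R^d$ and $I\subseteq[d]$, let $\A_I(c)$ consist of the hyperplanes $x_i-x_j=c_i-c_j$ with $i\ne j$ in $I$. Thus $\A(c)=\A_{[d]}(c)$ is the braid arrangement translated to $c$. For a nonempty finite set $C\subseteq\R^d$ put $\A(C)=\bigcup_{c\in C}\A(c)$. We call $C$ \textit{connected} if any two of its points are joined by a sequence in $C$ whose consecutive terms differ in one coordinate.

\begin{theorem}\label{main}
For a deformation $\A$ of the braid arrangement the following are equivalent:
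\begin{enumerate}
\item[(i)] $\A$ is realized by a lift with no horizontal lower edge;
\item[(ii)] $\A=\A(C)$ for a connected set $C$;
\item[(iii)] $\A$ is realized by a lift whose vertices have distinct levels.
\end{enumerate}
\end{theorem}

The arrangement (\ref{pile}) is the case $C=\prod_i\{0,-1,\ldots,1-\lambda_i\}$. The theorem also decides the question for the truncated affine arrangements of Postnikov and Stanley \cite{PS}.

\begin{corollary}\label{int}
Let $d\ge3$ and let $p\le q$ be integers. The arrangement $x_i-x_j=p,\ldots,q$, for $i<j$, is realized by a lift on which $\pi$ is generic if and only if $p\le0\le q$. In particular, the extended Shi arrangements are so realized, and the Linial arrangement $(p=q=1)$ is not.
\end{corollary}
\begin{proof}
If $p\le 0\le q$, let $C$ consist of the weakly decreasing integer vectors with entries in $[0,q]$ and the weakly increasing ones with entries in $[0,-p]$. Each can be lowered to $0$ within $C$, one entry at a time, and $\A(C)$ is the given arrangement. If $p>0$, no translate $\A(c)$ in the arrangement contains the hyperplane $x_1-x_2=q$, since it would have $c_1-c_3\ge q+p>q$. The case $q<0$ is symmetric.
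\end{proof}

The lifts that we construct for Theorem \ref{main} need not project to boxes. The next result shows that this is unavoidable. A \textit{box} is a product of $d$ intervals $[0,\lambda_i]$.

\begin{theorem}\label{box}
Let $d\ge4$. A deformation is realized by a lift of a box with no horizontal lower edge if and only if it equals $\A(C_1\times\cdots\times C_d)$ for some nonempty finite sets $C_i\subseteq\R$. No extended Shi arrangement has this form.
\end{theorem}

If horizontal edges are allowed, we can keep the cube and recover the full conclusion of \cite[Thm.\ 2.1]{At}. An \textit{upper truncation} of a polytope is its intersection with a halfspace that retains the lower part and replaces the upper part by a single facet.

\begin{theorem}\label{cube}
Let $d\ge3$. For a deformation $\A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\A$ is realized by a lift of $[0,1]^d$;
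\item[(ii)] $\A$ contains some $\A(c)$, and $\A$ is a union of arrangements $\A_I(c')$ with $|I|=d-1$;
\item[(iii)] for some lift $P$ of $[0,1]^d$, the polytope $\Pi(P)$ is an upper truncation of a translate of a zonotope
\[ [0,\kappa e_{d+1}]+\sum_{H\in\A}m_H\,[e_i-s\,e_{d+1},\,e_j], \]
where $H$ is the hyperplane $x_i-x_j=s$ and $\kappa,m_H>0$.
\end{enumerate}
\end{theorem}

Condition (ii) holds for every $\A(C)$, connected or not. In particular it holds for (\ref{pile}) and (\ref{shi}).

\section{Proof of the main theorem}

For a polytope $Q\subseteq\R^d$, let $U(Q)$ be the space of vectors of level $0$ parallel to its affine span. The necessity of (ii) rests on the following local statement.

\begin{lemma}\label{local}
Let $Q\subseteq\R^d$ be a polytope of dimension $k\ge1$ with no horizontal edge. Suppose that $U(F)$ is spanned by a root for every $2$-face $F$. Then $U(Q)=V_I$ for a set $I$ of size $k$, and every root in $V_I$ spans $U(F)$ for some $2$-face $F$.
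\end{lemma}
\begin{proof}
This is clear for $k\le2$, so let $k\ge3$. Every face of $Q$ has a unique point of least level. Choose a facet $Q'$ that misses the lowest vertex of $Q$. Let $v$ be the lowest vertex of $Q'$ and $t=\pi(v)$. Then $t$ is interior to $\pi(Q)$, so $\dim Q_t=k-1$, and $Q'\cap Q_t=\{v\}$. By induction $U(Q')=V_J$ with $|J|=k-1$, and all roots in $V_J$ come from $2$-faces.

Each edge of $Q_t$ is a slice of a $2$-face of $Q$ and is therefore parallel to a root. The edges at $v$ span $U(Q)$. None of them is parallel to $V_J$, since it would then lie in $Q'$. Hence $U(Q)$ contains $k-1\ge2$ independent roots outside its hyperplane $V_J$, all coming from $2$-faces.

If one of them were $e_p-e_q$ with $p,q\notin J$, it would be the only root of $U(Q)$ outside $V_J$, up to sign. So one of them is $\pm(e_i-e_j)$ with $i\notin J$ and $j\in J$, and $U(Q)=V_{J\cup\{i\}}$. Up to sign, this space has exactly $k-1$ roots outside $V_J$. All of them therefore come from $2$-faces.
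\end{proof}

For the construction we use the greedy rule for separable functions.

\begin{lemma}\label{greedy}
Let $\varphi_j$ be a convex piecewise linear function on $[0,w_j]$, for $j\in[d]$. The function $\sum_j\varphi_j(y_j)$ has more than one minimizer subject to $\sum_j y_j=u$ if and only if some slope $\mu$ occurs in at least two of the $\varphi_j$ and $\alpha<u<\beta$. Here $\alpha$ and $\beta$ are the total lengths of the linear pieces of slope $<\mu$ and $\le\mu$, respectively.
\end{lemma}
\begin{proof}
The minimizers are obtained by distributing the amount $u$ among the pieces in order of increasing slope. A choice arises exactly when the pieces of some slope are partly filled and belong to at least two coordinates.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}}: Clearly (iii) implies (i).

\vspace{0.1 in}
\noindent
\textit{(i) implies (ii).} Let $P$ be as in (i). For a cell $F$, let $N(F)$ be the set of $x$ for which $f(v)+x\cdot v$ attains its minimum over $K$ at every point of $F$. This is a polyhedron of dimension $d-\dim F$, orthogonal to $F$. For a $d$-cell $Q$ it is a single point $c_Q$. We claim that
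\[ \W(P)=\bigcup_{\dim F=2}\left(N(F)+\R\one\right). \]
Adding a multiple of $\one$ to $x$ does not change $Q_t(x)$, so (\ref{wall}) shows that $\W(P)$ contains the union. Conversely, by linear programming duality, $Q_t(x)$ is a slice of the cell on which $f(v)+(x+\tau\one)\cdot v$ is minimal, for a suitable $\tau$. If $Q_t(x)$ is not a point, this cell has dimension at least $2$, since no edge is horizontal. The claim follows.

For a $2$-cell $F$, the set $N(F)+\R\one$ spans a hyperplane orthogonal to the line $U(F)$. By the claim, $\A$ consists precisely of these hyperplanes. Hence $U(F)$ is spanned by a root, and Lemma \ref{local} applies to all cells of positive dimension. The hyperplane of $F$ passes through $c_Q$ for every $d$-cell $Q\supseteq F$. By the lemma, the $2$-faces of $Q$ supply all of $\A(c_Q)$. Every $2$-cell lies in a $d$-cell, so
\begin{equation}
\A=\bigcup_{\dim Q=d}\A(c_Q).
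\label{union}
\end{equation}

If $Q$ and $Q'$ share a facet $E$, then $c_Q-c_{Q'}$ is orthogonal to $U(E)=V_J$, where $|J|=d-1$. Thus $c_Q$ and $c_{Q'}$ differ in at most one coordinate, up to a multiple of $\one$. The adjacency graph of the $d$-cells is connected. Adding multiples of $\one$ to the $c_Q$ along a spanning tree gives a connected set $C$ with $\A=\A(C)$.

\vspace{0.1 in}
\noindent
\textit{(ii) implies (iii).} List the points of $C$, with repetitions, as $c^0,\ldots,c^N$, where $N\ge1$ and
\[ c^{k+1}=c^k+(-1)^k s_k\,e_{i_k}, \qquad s_k\ge0. \]
This is possible because $C$ is connected and steps with $s_k=0$ can be inserted to adjust the parity. We build a polytope with one stage for each step.

Put $w_j=3^{j-1}$, $w=w_1+\cdots+w_d$, $M=2w+2$ and $L=2M$. Define
\[ \ell_0(t)=t,\qquad \ell_k(t)=L^k(1-t)+L^{-k}t \ \ (0<k<N),\qquad \ell_N(t)=L^N(1-t). \]
Let $t_0=0$, $t_N=1$ and $t_k/(1-t_k)=L^{2k}$ for $0<k<N$. For $0\le k<N$ we have
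\begin{equation}
\ell_{k+1}\ge M\ell_k \ \textrm{ on } [0,t_k], \qquad \ell_k\ge M\ell_{k+1} \ \textrm{ on } [t_{k+1},1],
\label{ratio}
\end{equation}
and the left sides are positive there. It suffices to check the endpoints. At $0$ and $1$ this is immediate, and for $0<k<N$ we have $\ell_k(t_k)=2L^k(1-t_k)$ and $\ell_{k\pm1}(t_k)\ge L^{k+1}(1-t_k)$.

Write $v\in\R^d$ as $z+(t/d)\one$, where $t=\pi(v)$ and $\pi(z)=0$. Let $K$ be defined by
\begin{equation}
(-1)^k z_j\le w_j\,\ell_k(t) \ \ {\rm for} \ \ j\in[d],\ 0\le k\le N.
\label{K}
\end{equation}
Since $\pi(z)=0$, the inequalities with a given $k$ imply $\ell_k(t)\ge0$ and $|z_j|\le w\,\ell_k(t)$. So $K$ is a $d$-polytope with $\pi(K)=[0,1]$. For $0\le k<N$ and $i=i_k$, define the affine function
\[ \psi_k(v)=(-1)^{k+1}z_i+\frac{w_i}{2}\left(\ell_k(t)-\ell_{k+1}(t)\right), \]
and let
\[ f(v)=-c^0\cdot z+\sum_{k=0}^{N-1}s_k\max(0,\psi_k(v)). \]
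Let $P$ be the convex hull of the graph of the convex function $f$ over $K$.

On $K$, for $t\le t_k$, (\ref{ratio}) gives $\psi_k\le w\ell_k-(\ell_{k+1}-\ell_k)/2<0$. Likewise $\psi_k>0$ for $t\ge t_{k+1}$. Now fix a stage $t_k\le t\le t_{k+1}$. There $\psi_m>0$ for $m<k$ and $\psi_m<0$ for $m>k$, so that
\[ f(v)=-c^k\cdot z+s_k\max(0,\psi_k(v))+(\textrm{a function of } t). \]
Also $\ell_m\ge M\ell_k>0$ for $m<k$, and $\ell_m\ge M\ell_{k+1}>0$ for $m>k+1$. As $M>w$, the inequalities (\ref{K}) with indices $k$ and $k+1$ imply all the others, strictly. Set
\[ \sigma=\ell_k+\ell_{k+1}>0,\qquad y_j=\frac{w_j\ell_k-(-1)^kz_j}{\sigma}. \]
In these coordinates $K_t$ is a slice of a box:
\[ 0\le y_j\le w_j,\qquad \sum_j y_j=u(t):=\frac{w\,\ell_k}{\sigma}, \]
and $\psi_k=\sigma(y_i-w_i/2)$. By (\ref{ratio}), $u(t_k)<1/2$ and $u(t_{k+1})>w-1/2$.

Up to the factor $\sigma$ and an additive constant, $f(v)+x\cdot v$ equals
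\[ \sum_j(-1)^{k+1}(x_j-c^k_j)\,y_j+s_k\max(0,y_i-w_i/2) \]
on $K_t$. Its slope in $y_j$ is $(-1)^{k+1}(x_j-c_j^k)$ on the first half of $[0,w_j]$ and $(-1)^{k+1}(x_j-c_j^{k+1})$ on the second. Since $c^k$ and $c^{k+1}$ differ in at most one coordinate, two coordinates share a slope exactly when $x$ lies on a hyperplane of $\A(c^k)\cup\A(c^{k+1})$. In that case the interval $(\alpha,\beta)$ of Lemma \ref{greedy} has length at least $1$, so its midpoint is a value of $u$ on this stage. Taking all stages together, (\ref{wall}) shows that $P$ realizes $\A(C)$.

Finally, each vertex of $P$ lies over a vertex of the subdivision of $K$ by the hyperplanes $\psi_m=0$. Such a point satisfies at least $d$ equations among (\ref{K}) and $\psi_m=0$. On stage $k$ the only possible ones are $y_j=0$, $y_j=w_j$ and $y_i=w_i/2$, at most one for each $j$. Hence $2y_j/w_j\in\{0,1,2\}$ for all $j$. These numbers are the ternary digits of $2u(t)$, so the level determines the vertex.
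\qed

\section{Lifts of boxes}

We first treat the case in which no lower edge is horizontal.

\vspace{0.1 in}
\noindent
\textit{Proof of Theorem \ref{box}}: Sufficiency is the argument of \cite{At} with other slopes. Let $f_j$ be convex on $[0,|C_j|]$, with the elements of $-C_j$ as its slopes on consecutive unit intervals, and let $f(v)=\sum_jf_j(v_j)$. The edges of the subdivision are parallel to the axes. By Lemma \ref{greedy}, the lift realizes $\A(C_1\times\cdots\times C_d)$.

Conversely, let a lift of the box $B$ with no horizontal lower edge realize a deformation $\A$. As shown in Section 3, Lemma \ref{local} applies to its cells. So a $(d-1)$-cell $E$ meeting the interior of $B$ has $U(E)=V_{[d]\setminus\{i\}}$ for some $i$. It spans a hyperplane $v_i=p+q\,\pi(v)$, which we call a \textit{crease of type} $i$.

Let $F$ be a $(d-2)$-cell meeting the interior of $B$. Then $U(F)=V_J$ with $|J|=d-2\ge2$. A $(d-1)$-cell containing $F$ has type $i\notin J$ and lies in ${\rm aff}(F)+V_{[d]\setminus\{i\}}$. Thus the $(d-1)$-cells around $F$ lie in two hyperplanes. The $d$-cells around $F$ have dihedral angles less than $180^\circ$, so all four half-hyperplanes occur. The four jumps of the gradient of $f$ sum to zero, so the jump across each hyperplane is the same on both sides of $F$.

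It follows that each crease meets $B$ in a union of cells, and that the gradient of $f$ has a constant jump across it. For type $i$ this jump is a multiple of $e_i-q\one$. Consequently, for a $d$-cell $Q$,
\[ c_Q\equiv(\gamma_1,\ldots,\gamma_d) \pmod{\R\one}, \]
where $\gamma_i$ depends only on the \textit{slab of type} $i$ containing $Q$. By a slab of type $i$ we mean one of the pieces into which the creases of type $i$ cut $B$. Let $C_i$ be the set of values of $\gamma_i$. In view of (\ref{union}), it suffices to show that for $i\ne j$ each slab of type $i$ shares an interior point with each slab of type $j$.

Within $B$, a crease of type $i$ meets another crease of type $i$, or either facet $v_i=0$ or $v_i=\lambda_i$, in a horizontal convex union of cells. Such a set has at most one point. Hence creases of the same type do not meet in the interior of $B$, and each of the two facets lies weakly on one side of each crease of type $i$. The two sides are opposite, since $B$ is the convex hull of these facets.

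Cut $B$ by a plane parallel to $e_i$ and $e_j$ through an interior point, avoiding the finitely many intersection points just described. In the resulting rectangle the creases of type $i$ are disjoint segments separating two opposite sides. The creases of type $j$ are disjoint segments separating the other two sides. So every slab of either type appears as a strip in the rectangle, and any two strips of different types cross. This proves necessity.

If $\A(C_1\times\cdots\times C_d)$ were the arrangement (\ref{shi}), then $C_i-C_j=\{-a+1,\ldots,a\}$ for all $i<j$. The diameters of the $C_i$ would be integers, any two of which sum to $2a-1$. This is impossible for three or more sets.
\qed

\vspace{0.1 in}
For Theorem \ref{cube} we recall the greedy description of a polytope $Q$ whose edges are parallel to roots \cite{Em, Po}. Let $r(S)=\max_{v\in Q}\sum_{i\in S}v_i$. Each ordering $i_1,\ldots,i_d$ of $[d]$ gives a vertex with
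\[ v_{i_k}=r(\{i_1,\ldots,i_k\})-r(\{i_1,\ldots,i_{k-1}\}), \]
and this vertex minimizes $y\cdot v$ whenever $y_{i_1}\le\cdots\le y_{i_d}$. For $i,j\notin S$ put
\[ \delta_{ij}(S)=r(S\cup\{i\})+r(S\cup\{j\})-r(S)-r(S\cup\{i,j\})\ge0. \]
Exchanging $i$ and $j$ in an ordering that begins with $S,i,j$ changes the vertex by $\pm\delta_{ij}(S)(e_i-e_j)$. When $\delta_{ij}(S)>0$ the two vertices span an edge, and all edges arise in this way. If $i,j\in I$ and $T\cap I=\varnothing$, then
\begin{equation}
\sum_{S\subseteq I\setminus\{i,j\}}(-1)^{|S|}\delta_{ij}(T\cup S)=-\sum_{S\subseteq I}(-1)^{|S|}r(T\cup S).
\label{alt}
\end{equation}
The right side does not depend on $i$ and $j$. Sums of this kind are familiar from signed Minkowski decompositions \cite{ABD}.

\vspace{0.1 in}
\noindent
\textit{Proof of Theorem \ref{cube}}: Clearly (iii) implies (i).

\vspace{0.1 in}
\noindent
\textit{(i) implies (ii).} For small $\varepsilon>0$, the set $Q_t(x+\varepsilon y)$ is the face of $Q_t(x)$ that minimizes $y$. So if $Q_t(x)$ has an edge, then $\W(P)$ contains a $(d-1)$-dimensional piece of the hyperplane through $x$ orthogonal to that edge. This hyperplane belongs to $\A$, and the edge is parallel to a root.

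Choose $\Lambda>0$ larger than the absolute value of every slope of $f$ along a root. Moving weight from coordinate $j$ to coordinate $i$ shows that
\begin{equation}
v\in Q_t(x),\ \ v_j>0,\ \ x_i\le x_j-\Lambda \quad\Longrightarrow\quad v_i=1.
\label{far}
\end{equation}

Fix $t$ and a hyperplane $H\in\A$ of the form $x_1-x_2=s$. Let $X$ be the set of $x\in H$ with $x_1=0$ for which $Q_t(x)$ has an edge parallel to $e_1-e_2$. It is a finite union of closed polyhedra. We claim that if $X\neq\varnothing$, then $H\in\A_I(c)\subseteq\A$ for some $c$ and some $I$ with $|I|>d-t$.

For $x\in X$ let $S(x)=\{l\ge3: x_l\le-\Lambda\}$. The midpoint of the edge has $v_1>0$, so $|S(x)|<t$ by (\ref{far}). Choose $x\in X$ with $S_0=S(x)$ as large as possible, and put $I=[d]\setminus S_0$. Consider the points of $X$ that agree with $x$ on $S_0$. Their coordinates are bounded below, so one of them, say $c$, has the least coordinate sum.

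Let $Q=Q_t(c)$ and suppose that $\delta_{12}(S)>0$ for some $S\not\subseteq S_0$. Then $y=-\sum_{l\in S\setminus S_0}e_l$ is minimized along an edge of $Q$ parallel to $e_1-e_2$. Hence $c+\varepsilon y\in X$, contrary to the choice of $c$. So $\delta_{12}$ is positive only on subsets of $S_0$, and it is positive on at least one such subset $T$. For this $T$ and the pair $1,2$, the left side of (\ref{alt}) is $\delta_{12}(T)\neq0$. It is therefore nonzero for every pair in $I$. Thus $Q$ has edges parallel to all roots in $V_I$, and $\A_I(c)\subseteq\A$. This proves the claim.

Now take $x\in H$ with $x_1=0$ and $x_3,\ldots,x_d\geq\Lambda$, lying on no other hyperplane of $\A$. By (\ref{wall}), some $Q_t(x)$ is a segment parallel to $e_1-e_2$. Its midpoint has $v_1,v_2<1$, and $v_l=0$ for $l\ge3$ by (\ref{far}). So $t<2$ and the claim gives $|I|\ge d-1$. If $I=[d]$, delete an element other than $1$ and $2$. The same argument applies to every hyperplane of $\A$, which proves the second condition in (ii).

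For the first, let $t=1/2$, $x_1=0$ and $x_3=\cdots=x_d=2\Lambda$. As $x_2$ runs from $-\Lambda$ to $\Lambda$, (\ref{far}) shows that $Q_t(x)$ stays in $[e_1/2,e_2/2]$ and moves from $e_2/2$ to $e_1/2$. At some moment it is a segment, and the claim gives $I=[d]$.

\vspace{0.1 in}
\noindent
\textit{(ii) implies (iii).} Adding a linear function to $f$ translates $\A$. So we may assume that $\A$ is the union of $\A(0)$ and $\A_{I_1}(c^1),\ldots,\A_{I_m}(c^m)$, where $m\ge1$ and $|I_k|=d-1$. Let $b_q^I(x)$ be the sum of the $q$ smallest $x_i$ with $i\in I$, and write $b_q=b_q^{[d]}$. These functions are concave.

For $I=[d]\setminus\{l\}$ and $0\le q\le d-1$, the function $b_q+b_{q+1}-b_q^I$ is also concave. This is clear for $q=0$ and $q=d-1$. Otherwise, comparing $x_l$ with the $q$th and $(q+1)$st smallest coordinates in $I$ gives
\[ b_q+b_{q+1}-b_q^I=\min\left(b^I_{q+1},\ b^I_q+x_l,\ b^I_{q-1}+2x_l\right). \]

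Let $\varepsilon=1/(4m)$. For integers $q$, define $\tilde g_q=b_q+Rq^2$ for $0\le q\le d$, and
\[ \tilde g_{q+1/2}(x)=\frac{b_q(x)+b_{q+1}(x)}{2}+\varepsilon\sum_{k=1}^m\left(b_q^{I_k}(x-c^k)-b_q^{I_k}(x)\right)+R\left(q+\tfrac12\right)^2 \]
for $0\le q\le d-1$. Each $\tilde g_t$ is piecewise linear, and it is concave by the preceding paragraph. It differs by a bounded function from $\min_{v\in K_t}x\cdot v$, where $K=[0,1]^d$. Hence it is the minimum of finitely many functions $h+x\cdot v$, where the points $v$ have convex hull $K_t$.

Since $\min_{v\in K_t}x\cdot v$ is convex in $t$, we can choose $R$ so large that $\tilde g_t(x)$ is a convex sequence in $t\in\{0,\frac12,1,\ldots,d\}$ for every $x$. Let $P$ be the convex hull of all these points $(v,h)$ and of a lid $K\times\{h_0\}$ above them. Then $P$ is a lift of $K$, and $g_t$ is the linear interpolation of the $\tilde g_t$.

The sum $\sum_q b_q^I(x)$ equals $\sum_{i<j}\min(x_i,x_j)$, taken over $i,j\in I$, plus a linear function. Integrating $g_t$, we find that, up to an affine function, $d\cdot G(x)$ equals
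\[ \sum_{i<j}\min(x_i,x_j)+\frac{\varepsilon}{2}\sum_{k=1}^m\ \sum_{\substack{i<j\\ i,j\in I_k}}\left(\min(x_i-c^k_i,\,x_j-c^k_j)-\min(x_i,x_j)\right). \]
As $m\varepsilon/2<1$, this shows that $G$ is an affine function plus $\sum_{H\in\A}m_H\min(x_i-s,x_j)$, with all $m_H>0$. So $\Pi(P)$ has the same lower part as a translate of the zonotope in (iii). Because of the lid, its upper part is a single facet at height $h_0$. Taking $\kappa$ large completes the proof.
\qed

\section{Remarks}

1. For the Shi arrangement, the case $a=1$ of (\ref{shi}), one may take $C=\{e_1+\cdots+e_k: 0\le k<d\}$. The polytope of Section 3 can then be chosen with only $d$ lower facets. For general $a$, the lower vertices of the monotone path polytope are as many as the regions of (\ref{shi}), namely $(ad+1)^{d-1}$ \cite{PS}.

\vspace{0.1 in}
2. Each stage of the polytope (\ref{K}) is a projective image of a box, with corners cut off where it joins its neighbors. The idea of gluing projective images is that of the connected sum of polytopes \cite{RG}. Here the projective maps also send levels to levels, so they preserve the normal fans of the slices.

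\vspace{0.1 in}
3. For $d\ge4$, the classes in Theorems \ref{box}, \ref{main} and \ref{cube} form a strictly increasing chain. The Shi arrangement separates the first two. The arrangement $\A(0)\cup\A_{[d-1]}(e_1)$ separates the last two, since no translate $\A(c)$ inside it contains the hyperplane $x_1-x_2=1$.

\vspace{0.1 in}
4. The negative results concern the arrangement itself, as a subdivision of $\R^d$. They do not exclude a monotone path polytope whose lower part is only combinatorially equivalent to the polar complex.

\vspace{0.1 in}
5. Theorem \ref{main} prescribes the combinatorics and the edge directions of the lower part of $\Pi(P)$, but not its edge lengths. Theorem \ref{cube} produces an actual zonotope, but allows horizontal edges. We have not decided whether a generic $\pi$ and a truncated zonotope can be obtained together for the Shi arrangement. By Theorem \ref{box}, for $d\ge4$ this cannot be done over a box.

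\begin{thebibliography}{99}

\bibitem{ABD} F.~Ardila, C.~Benedetti and J.~Doker, \textit{Matroid polytopes and their volumes}, Discrete Comput. Geom. \textbf{43} (2010), 841--854.

\bibitem{At} C.A.~Athanasiadis, \textit{Piles of cubes, monotone path polytopes, and hyperplane arrangements}, Discrete Comput. Geom. \textbf{21} (1999), 117--130. Numbering follows arXiv:math/9701207.

\bibitem{BS} L.J.~Billera and B.~Sturmfels, \textit{Fiber polytopes}, Ann. of Math. \textbf{135} (1992), 527--549.

\bibitem{BlS} A.E.~Black and R.~Sanyal, \textit{Underlying flag polymatroids}, arXiv:2207.12221.

\bibitem{Ed} P.H.~Edelman, \textit{Ordering points by linear functionals}, European J. Combin. \textbf{21} (2000), 145--152.

\bibitem{Em} J.~Edmonds, \textit{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

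\bibitem{PP} A.~Padrol and E.~Philippe, \textit{Sweeps, polytopes, oriented matroids, and allowable graphs of permutations}, arXiv:2102.06134.

\bibitem{Po} A.~Postnikov, \textit{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{PS} A.~Postnikov and R.P.~Stanley, \textit{Deformations of Coxeter hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{91} (2000), 544--597.

\bibitem{RG} J.~Richter-Gebert, \textit{Realization Spaces of Polytopes}, Lecture Notes in Math. \textbf{1643}, Springer, 1996.

\bibitem{Zi} G.M.~Ziegler, \textit{Lectures on Polytopes}, Graduate Texts in Math. \textbf{152}, Springer, 1995.

\end{thebibliography}

\end{document}
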